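\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\lip}{Lip}
\newcommand{\ang}{\sphericalangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HM}{\mathscr{H}}
\newcommand{\Rf}{\mathcal{R}}
\newcommand{\Gr}{\mathscr{G}(n,m)}
\newcommand{\Aam}{\mathscr{A}^m(\alpha,M)}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}

\title[A short proof of self-avoidance]
{A short proof of self-avoidance for M\"obius-invariant energies
on non-smooth sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"afer and von der Mosel \cite{KM} proved that an admissible subset of
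$\R^n$ with locally finite M\"obius energy is an embedded Lipschitz
submanifold, whatever its dimension and co-dimension. We give a short
elementary proof of this theorem. Finite energy forces the approximating
planes at two nearby points to be almost mirror images of each other, and
this yields the local graph representation directly, without beta numbers,
Reifenberg flatness, or topological tools. The constants are explicit and
independent of the dimensions, and one-dimensional sets are included.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and outline}
The M\"obius energy of J.~O'Hara \cite{O1} penalizes closed curves that come
close to intersecting themselves. M.~Freedman, Z.-X.~He, and Z.~Wang
\cite{FHW} discovered its conformal invariance, and S.~Blatt \cite{B}
identified the curves on which it is finite. Starting from the cosine formula
of P.~Doyle and O.~Schramm, R.~B.~Kusner and J.~M.~Sullivan \cite{KS} extended
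it to $m$-dimensional submanifolds $\mathscr M\subset\R^n$ by
\[
E_{\rm KS}(\mathscr M)=\int_{\mathscr M}\int_{\mathscr M}
\frac{(1-\cos\vartheta(x,y))^m}{|x-y|^{2m}}\,d\HM^m(x)\,d\HM^m(y).
\]
The \emph{conformal angle} $\vartheta(x,y)$ compares the tangent plane at $y$
with the mirror image of the tangent plane at $x$ in the hyperplane
$(x-y)^\perp$. O'Hara \cite{O2} showed that $E_{\rm KS}$ is self-repulsive on
submanifolds of bounded geometry.

For non-smooth sets, self-avoidance means that finite energy forces the set to
be an embedded manifold. P.~Strzelecki and H.~von der Mosel \cite{SM} proved
such a result for tangent-point energies above the scale-invariant exponent.
B.~K\"afer and von der Mosel \cite[Theorem 1.3]{KM} then obtained it for a
family of M\"obius-invariant energies $E^\tau$, of which $E^1$ is comparable
to $E_{\rm KS}$.

Their proof has three stages. First, beta numbers are bounded by means of two
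separate energy estimates, one for almost parallel and one for transversal
strands \cite[Lemmas 3.4 and 3.5]{KM}. Next, the set is shown to be
Reifenberg-flat. Finally, the projections onto approximating planes are shown
to be locally bijective. Here surjectivity rests on a continuous map into
Reifenberg-flat sets constructed in \cite[Lemma 3.7]{K}, combined with a
topological result \cite[Proposition 2.5]{KSM}.

In this note we replace these stages by one energy estimate and one geometric
observation. The proof starts from the definitions and uses no result from the
papers just cited.

\subsection{Main results}
We write $B_r(x)$ for open balls in $\R^n$, and $\Pi_F$ for the orthogonal
projection onto a subspace $F$. The Grassmannian $\Gr$ of $m$-dimensional
subspaces is compact in the metric $\ang(F,G):=\|\Pi_F-\Pi_G\|$, where
$\|\cdot\|$ is the operator norm. For $x\ne y$ the reflection in
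$(x-y)^\perp$ is
\[
\Rf_{xy}v:=v-2\,\frac{\langle v,x-y\rangle}{|x-y|^2}\,(x-y).
\]
The next two definitions are those of \cite[Definitions 1.1 and 1.2]{KM}, with
the cone condition written out as \eqref{eq:cone}.

\begin{defin}[Admissible sets]\label{def:adm}
Let $1\le m\le n$ and $\alpha,M>0$. A closed set $\Sigma\subset\R^n$, together
with a map $H\colon\Sigma\to\Gr$, belongs to $\Aam$ if it has a dense subset
$\Sigma^*$ as follows. To each compact $K\subset\Sigma$ belong constants
$R_K\in(0,1]$ and $c_K>0$, and to each $p\in\Sigma^*\cap K$ a dense subset
$D_p$ of the disk $(p+H(p))\cap B_{R_K}(p)$, such that over every $x\in D_p$
there lies a point $\eta_x\in\Sigma$ with
\begin{equation}\label{eq:cone}
\eta_x-x\in H(p)^\perp,\qquad |\eta_x-x|\le\alpha|x-p|,
\end{equation}
and, for all $0<r\le R_K/10^5$,
\begin{equation}\label{eq:mass}
\HM^m\big(\{y\in\Sigma\cap B_r(\eta_x):\ang(H(y),H(p))<M\alpha\}\big)
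\ge c_Kr^m .
\end{equation}
\end{defin}

\begin{defin}[M\"obius energies]
For $\Sigma\in\Aam$, $\tau\in\R$, and a Borel set $A\subset\Sigma$
let\footnote{If $H$ is not assumed to be measurable, read both integrals as
upper integrals. The only change below is that the function $g$ in the proof
of Lemma \ref{lem:mirror} is replaced by an integrable majorant.}
\[
E^\tau(A):=\int_A\int_A
\frac{\ang\big(\Rf_{xy}H(x),H(y)\big)^{(1+\tau)m}}{|x-y|^{2m}}
\,d\HM^m(x)\,d\HM^m(y).
\]
The energy of $\Sigma$ is \emph{locally finite} if
$E^\tau(\Sigma\cap B)<\infty$ for every ball $B$.
\end{defin}

As in \cite[Theorem 3.3]{KM}, we attach a \emph{limit plane} $G_p$ to every
$p\in\Sigma$. Fix any sequence $p_k\in\Sigma^*$ such that $p_k\to p$ and
$H(p_k)$ converges, taking $p_k=p$ if $p\in\Sigma^*$, and set
\begin{equation}\label{eq:Gp}
G_p:=\lim_{k\to\infty}H(p_k).
\end{equation}

\begin{thm}[Self-avoidance]\label{thm:main}
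Let $1\le m\le n$ and $\tau>-1$, and let $\alpha,M>0$ satisfy
\begin{equation}\label{eq:sigma}
\sigma:=\alpha(M+1)\le 1/50 .
\end{equation}
If $\Sigma\in\Aam$ has locally finite energy $E^\tau$, then $\Sigma$ is an
embedded $m$-dimensional Lipschitz submanifold of $\R^n$. More precisely, for
each compact $K\subset\Sigma$ there is $\rho_K>0$ such that for every $p\in K$
\[
\Sigma\cap B_{\rho_K}(p)=(p+\graph u_p)\cap B_{\rho_K}(p),
\]
where $u_p\colon G_p\to G_p^\perp$ satisfies $u_p(0)=0$ and
$\lip u_p\le30\sigma$.
\end{thm}

This contains \cite[Theorem 1.3]{KM} as well as its quantitative form
\cite[Theorem 3.11]{KM}. Those results assume $m\ge2$ and $\sigma<\delta/50$
for a small unspecified $\delta=\delta(m)$. We see that $\delta=1$ works in
all dimensions. Additional smoothness is inherited as follows.

\begin{cor}\label{cor:Ck}
Let $k\in\N$. If the set $\Sigma$ in Theorem \ref{thm:main} is a union of
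$m$-dimensional $C^k$-submanifolds without boundary, then it is itself an
embedded $C^k$-submanifold.
\end{cor}

The image of a closed $m$-manifold under a $C^k$-immersion is such a union,
and it belongs to $\Aam$ for all $\alpha,M>0$ by \cite[Proposition 2.1]{KM}.
So one also recovers \cite[Corollary 1.4]{KM}. We do not discuss the
sufficient condition for finite energy in \cite[Theorem 1.5]{KM}, which is
independent of self-avoidance, or the modified class of
\cite[Remark 3.16]{KM}.

\subsection{Strategy of proofs}
Since $\Sigma$ is closed, admissibility alone provides a point of $\Sigma$
over \emph{every} point of a disk in $p+G_p$ (Lemma \ref{lem:planes}). So
surjectivity of the projection needs no topology, and it remains to show that
short chords of $\Sigma$ near $p$ are almost parallel to $G_p$.

The energy enters once. Lemma \ref{lem:mirror} shows that
$G_q\approx\Rf_{pq}G_p$ for all distinct $p,q$ in a small ball, because a
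single exception would put a fixed amount of energy into the doubled ball.
This use of scale invariance and lower mass bounds is taken from the proof of
\cite[Theorem 3.3]{KM}; see also \cite{SM}. The difference is that we apply it
to the conformal angle itself rather than to the distance from a plane, so
that no cases arise.

The geometry is in Proposition \ref{prop:chords}. Seen from a fixed point
$b\in\Sigma$, all points of a much smaller ball lie in almost the same
direction. Their planes are therefore close to one mirror image of $G_b$, and
hence to each other. But the reflection along a chord almost preserves a plane
only if the chord is almost parallel or almost perpendicular to it. We exclude
the second possibility by moving one endpoint sideways within $\Sigma$. The
passage from flat chords to a Lipschitz graph in Section \ref{sec:graphs} is
classical; compare \cite[Chapter 15]{M}. Appendix \ref{app} contains the
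linear algebra that we need.

\section{Finite energy sets are locally graphs}

Throughout this section $\Sigma$ satisfies the assumptions of Theorem
\ref{thm:main}, and $z\in\Sigma$ is fixed.

\subsection{Limit planes for admissible sets}
For $p\in\Sigma$ and $r>0$ let
\[
A(p,r):=\{y\in\Sigma\cap B_r(p):\ang(H(y),G_p)<\sigma\}.
\]
The following lemma is all that we use of Definition \ref{def:adm}. Its limit
argument is close to those in \cite[Lemma 3.2]{KM} and at the beginning of the
proof of \cite[Lemma 3.4]{KM}.

\begin{lem}[Projection and mass]\label{lem:planes}
There are $R\in(0,1)$ and $c>0$ such that the following holds for all
$p\in\Sigma\cap B_1(z)$.
\begin{enumerate}
\item[\rm(i)] For each $v\in G_p$ with $|v|<R$ there is $w\in G_p^\perp$ with
$|w|\le\alpha|v|$ and $p+v+w\in\Sigma$.
\item[\rm(ii)] $\HM^m(A(p,r))\ge cr^m$ for all $r\in(0,R]$.
\end{enumerate}
\end{lem}

\begin{proof}
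Let $K:=\Sigma\cap\overline{B_1(z)}$, $R:=R_K/10^5$, and $c:=2^{-m}c_K$. The
points $p_k$ in \eqref{eq:Gp} lie in $K$ for large $k$. Since
$p_k+\Pi_{H(p_k)}v$ belongs to the closure of $D_{p_k}$ and tends to $p+v$, we
can choose $x_k\in D_{p_k}$ with $x_k\to p+v$. Let $\eta_k=x_k+w_k\in\Sigma$
be the corresponding points of Definition \ref{def:adm}. By \eqref{eq:cone} a
subsequence of $(w_k)$ converges to some $w\in G_p^\perp$ with
$|w|\le\alpha|v|$. As $\Sigma$ is closed, (i) follows.

For $v=0$ we have $\eta_k\to p$. So for large $k$ both
$B_{r/2}(\eta_k)\subset B_r(p)$ and $\ang(H(p_k),G_p)<\alpha$. Since
$\sigma=M\alpha+\alpha$, the set in \eqref{eq:mass}, formed with $p_k$,
$\eta_k$, and the radius $r/2$, is then contained in $A(p,r)$. This proves
(ii).
\end{proof}

\subsection{Finite energy yields flat chords}

\begin{lem}[Mirror Lemma]\label{lem:mirror}
There is $\rho\in(0,R]$ such that
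\begin{equation}\label{eq:mirror}
\ang(\Rf_{pq}G_p,G_q)\le3\sigma
\quad\text{for all distinct }p,q\in\Sigma\cap B_\rho(z).
\end{equation}
\end{lem}

\begin{proof}
Let $\rho\in(0,R]$ and suppose that a pair $p,q$ violates \eqref{eq:mirror}.
Put $d:=|p-q|$ and $\eps:=\sigma/64$, so that $\eps d<\rho$. Any two points
$x\in A(p,\eps d)$ and $y\in A(q,\eps d)$ lie in $B_{2\rho}(z)$ and satisfy
$0<|x-y|\le2d$. By Lemma \ref{lem:angles} (ii) and (iii),
\[
\ang\big(\Rf_{xy}H(x),H(y)\big)\ge\ang(\Rf_{xy}G_p,G_q)-2\sigma
\ge\ang(\Rf_{pq}G_p,G_q)-32\eps-2\sigma>\sigma/2 .
\]
Integrating over these $x$ and $y$, we obtain from Lemma \ref{lem:planes} (ii)
\[
E^\tau(\Sigma\cap B_{2\rho}(z))
\ge c^2(\eps d)^{2m}\,\frac{(\sigma/2)^{(1+\tau)m}}{(2d)^{2m}}
=c^2(\eps/2)^{2m}(\sigma/2)^{(1+\tau)m},
\]
a positive constant independent of $\rho$. On the other hand, the inner
integral $g(y)$ in $E^\tau(\Sigma\cap B_2(z))$ is an integrable function of
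$y$, and $\HM^m(\{z\})=0$. By dominated convergence,
\[
E^\tau(\Sigma\cap B_{2\rho}(z))\le\int_{\Sigma\cap B_{2\rho}(z)}g\,d\HM^m
\longrightarrow0\quad\text{as }\rho\to0 .
\]
Hence no such pair exists if $\rho$ is small.
\end{proof}

\begin{prop}[Flat chords]\label{prop:chords}
There is $r\in(0,R)$ such that
\begin{equation}\label{eq:chords}
|\Pi_{G_p^\perp}(y-x)|\le25\sigma|y-x|
\quad\text{for all }p,x,y\in\Sigma\cap B_r(z).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1.} Let $\rho$ be as in Lemma \ref{lem:mirror}. By Lemma
\ref{lem:planes} (i) there is a point $b\in\Sigma\cap B_\rho(z)$ with
$b\ne z$. The map $p\mapsto\Rf_{bp}G_b$ is continuous at $z$, so we can choose
$r>0$ with $5r<|b-z|$ such that any two of its values on $B_{5r}(z)$ have
distance at most $\sigma$. Applying \eqref{eq:mirror} to the pairs $(b,p)$ and
$(b,q)$, we find
\begin{equation}\label{eq:osc}
\ang(G_p,G_q)\le3\sigma+\sigma+3\sigma=7\sigma
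\quad\text{for all }p,q\in\Sigma\cap B_{5r}(z).
\end{equation}

\emph{Step 2.} Let $x,y\in\Sigma\cap B_r(z)$ with $d:=|y-x|>0$. Write
\[
y-x=te+w\quad\text{with }t\ge0,\quad e\in G_x,\quad |e|=1,\quad
w\in G_x^\perp .
\]
Then $0\le d-t\le|w|\le d<2r<R$. Lemma \ref{lem:planes} (i), applied at $x$
with $v=-(d-t)e$, gives a point
\[
a=x-(d-t)e+w'\in\Sigma\quad\text{with }w'\in G_x^\perp,\quad
|w'|\le\alpha|w| .
\]
It satisfies $|a-z|<r+2d<5r$, and the new chord
\[
y-a=de+(w-w')
\]
has a component of length exactly $d$ in $G_x$. In particular $a\neq y$. By
Lemma \ref{lem:angles} (ii), \eqref{eq:mirror}, and \eqref{eq:osc},
\[
\ang(\Rf_{ay}G_x,G_x)
\le\ang(G_x,G_a)+\ang(\Rf_{ay}G_a,G_y)+\ang(G_y,G_x)\le17\sigma .
\]
Lemma \ref{lem:angles} (iv) turns this into
$2d\,|w-w'|\le17\sigma\,(d^2+|w-w'|^2)$. Since
$(1-\alpha)|w|\le|w-w'|\le(1+\alpha)d$ and $\alpha\le1/50$, we conclude that
\[
|\Pi_{G_x^\perp}(y-x)|=|w|
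\le17\sigma\,\frac{1+(1+\alpha)^2}{2(1-\alpha)}\,d\le18\sigma d .
\]
By Lemma \ref{lem:angles} (i) and \eqref{eq:osc}, replacing $G_x$ with $G_p$
adds at most $7\sigma d$.
\end{proof}

\subsection{Lipschitz and $C^k$-graphs}\label{sec:graphs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $r$ be as in Proposition \ref{prop:chords}, set $s:=r/3$, and let
$p\in\Sigma\cap B_s(z)$. Since $25\sigma\le1/2$, inequality \eqref{eq:chords}
gives $|\Pi_{G_p}(y-x)|\ge\frac{\sqrt3}{2}|y-x|$, and therefore
\begin{equation}\label{eq:lip}
|\Pi_{G_p^\perp}(y-x)|\le30\sigma\,|\Pi_{G_p}(y-x)|
\quad\text{for all }x,y\in\Sigma\cap B_r(z).
\end{equation}
For each $v$ in the disk $D:=G_p\cap\overline{B_s(0)}$, Lemma
\ref{lem:planes} (i) provides $u_p(v)\in G_p^\perp$ with
$|u_p(v)|\le\alpha|v|$ and $p+v+u_p(v)\in\Sigma$. This point lies in $B_r(z)$,
because $(2+\alpha)s<r$. So $u_p(0)=0$, and $u_p$ is $30\sigma$-Lipschitz on
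$D$ by \eqref{eq:lip}. Conversely, if $q\in\Sigma\cap B_s(p)$, then
$v:=\Pi_{G_p}(q-p)\in D$, and \eqref{eq:lip} forces $q=p+v+u_p(v)$.

Extend $u_p$ to $G_p$ by composing it with the nearest point projection onto
$D$. This preserves the Lipschitz constant and adds no graph points in
$B_s(p)$. Thus
\[
\Sigma\cap B_s(p)=(p+\graph u_p)\cap B_s(p)
\quad\text{for all }p\in\Sigma\cap B_s(z).
\]
Finally, a compact set $K\subset\Sigma$ is covered by finitely many of the
balls $B_{s(z)}(z)$, $z\in K$, and we take the smallest of their radii as
$\rho_K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Ck}]
Let $\mathscr M\subset\Sigma$ be an $m$-dimensional $C^k$-submanifold through
$z$. By \eqref{eq:lip} with $p=z$, the projection $\Pi_{G_z}$ is injective on
$\Sigma\cap B_r(z)$. It is also injective on $T_z\mathscr M$, since
\eqref{eq:lip} passes from chords to tangent vectors. By the inverse function
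theorem, $\Pi_{G_z}(\mathscr M\cap B_r(z))$ contains a neighbourhood of
$\Pi_{G_z}z$ in $G_z$. So every point of $\Sigma$ close to $z$ has the same
projection as a point of $\mathscr M\cap B_r(z)$, and hence equals it. Thus
$\Sigma$ and $\mathscr M$ coincide near $z$.
\end{proof}

\appendix

\section{Angles and reflections}\label{app}

The following facts are elementary. Part (iv) is the counterpart, for the
metric $\ang$, of O'Hara's formula for the conformal angle between parallel
tangent planes \cite[Section 3.3]{O2}.

\begin{lem}\label{lem:angles}
Let $F,G\in\Gr$, and let $p,q\in\R^n$ be distinct.
\begin{enumerate}
\item[\rm(i)] $|\Pi_{F^\perp}v|\le|\Pi_{G^\perp}v|+\ang(F,G)\,|v|$ for all
$v\in\R^n$.
\item[\rm(ii)] $\ang(\Rf_{pq}F,\Rf_{pq}G)=\ang(F,G)$.
\item[\rm(iii)] If $|x-p|,|y-q|\le\eps|p-q|$ with $\eps<1/2$, then
$\ang(\Rf_{xy}F,\Rf_{pq}F)\le32\eps$.
\item[\rm(iv)] $2\,|\Pi_F(p-q)|\,|\Pi_{F^\perp}(p-q)|
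\le\ang(\Rf_{pq}F,F)\,|p-q|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from $\Pi_{F^\perp}-\Pi_{G^\perp}=\Pi_G-\Pi_F$. Part (ii)
follows from the identity $\Pi_{\Rf F}=\Rf\,\Pi_F\Rf$, valid for every
reflection $\Rf$.

In (iii) the unit vectors $\nu:=(p-q)/|p-q|$ and $\nu':=(x-y)/|x-y|$ satisfy
$|\nu-\nu'|\le2|(p-q)-(x-y)|/|p-q|\le4\eps$. The same identity then gives
\[
\ang(\Rf_{xy}F,\Rf_{pq}F)\le2\|\Rf_{xy}-\Rf_{pq}\|\le8|\nu-\nu'|\le32\eps .
\]

For (iv) write $p-q=v+w$ with $v\in F$ and $w\in F^\perp$. We may assume
$v\ne0$. The vector $\Rf_{pq}v=v-2|v|^2(v+w)/|p-q|^2$ lies in $\Rf_{pq}F$ and
has length $|v|$. So (i) with $G=\Rf_{pq}F$ yields
\[
2|v|^2|w|/|p-q|^2=|\Pi_{F^\perp}\Rf_{pq}v|\le\ang(\Rf_{pq}F,F)\,|v| .
\qedhere
\]
\end{proof}

\end{document}
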